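\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\M{\mathbb{M}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\cY{\mathcal{Y}}
\def\ba{\mathbf{a}}
\def\bc{\mathbf{c}}
\def\bb{\boldsymbol{\beta}}
\def\ow{\overline{\omega}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Log-concavity in the M\"obius algebra]{Log-concavity of characteristic polynomials in the M\"obius algebra of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of the characteristic polynomial of a matroid are log-concave, and Dong, Liu and Mao recently found the best constants in this inequality. Each side of the inequality is a sum over pairs of flats. We prove a sharp inequality in which only the pairs with a prescribed join are counted, and we determine the flats at which equality holds. Summing over all flats recovers the known results. The proof expresses the refined counts as intersection numbers on the Bergman fan of a lift of two copies of the matroid, and then applies the Hodge index theorem.
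\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a loopless matroid of rank $r+1$ on $E=\{0,\dots,n\}$, and write its characteristic polynomial and its reduced characteristic polynomial as
\[
\chi_\M(q)=\sum_{k=0}^{r+1}(-1)^k\mu_kq^{r+1-k},\qquad
\frac{\chi_\M(q)}{q-1}=\sum_{k=0}^{r}(-1)^k\mu^kq^{r-k}.
\]
The sequences $\mu_k$ and $\mu^k$ were shown to be log-concave by Huh \cite{Huh} for matroids realizable in characteristic $0$, by Huh and Katz \cite{HK} for all realizable matroids, and by Adiprasito, Huh and Katz \cite{AHK} in general. Recently Dong, Liu and Mao \cite{DLM} settled a conjecture of Brylawski by proving that, for $0<k<r$,
\begin{equation}\label{e:ulc}
(\mu^k)^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)\mu^{k-1}\mu^{k+1},
\end{equation}
and likewise for $\mu_k$ with $n+1$ in place of $n$. Uniform matroids show that the constant cannot be raised. Our aim is to show that these inequalities come from many smaller ones, one for each flat of $\M$.

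For a flat $F$, let $w(F)>0$ be the absolute value of the M\"obius number $\mu(\emptyset,F)$. The \emph{M\"obius algebra} of $\M$ has a basis element $y_F$ for each flat $F$, with $y_Fy_G=y_{F\vee G}$. We write $[y_H]\xi$ for the coefficient of $y_H$ in $\xi$, and $\xi\succeq\eta$ if all coefficients of $\xi-\eta$ are nonnegative. Set
\[
\omega_k=\sum_{\rk F=k}w(F)\,y_F,\qquad
\ow_k=\sum_{\rk F=k,\ 0\notin F}w(F)\,y_{F\vee0}.
\]
The homomorphism that sends every $y_F$ to $1$ takes $\omega_k$ to $\mu_k$ and $\ow_k$ to $\mu^k$. The number $[y_H]\omega_a\omega_b$ is the sum of $w(F)w(G)$ over the pairs of flats of ranks $a$ and $b$ with $F\vee G=H$.

\begin{theorem}\label{t:main}
For every loopless matroid and all integers $1\le a\le b$,
\begin{align*}
a\,\omega_a\omega_b\ &\succeq\ (b+1)\,\omega_{a-1}\omega_{b+1}+\omega_{a-1}\omega_b,\\
a\,\ow_a\ow_b\ &\succeq\ (b+1)\,\ow_{a-1}\ow_{b+1}+\ow_{a-1}\ow_b.
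\end{align*}
In particular, $\omega_k^2\succeq\omega_{k-1}\omega_{k+1}$ and $\ow_k^2\succeq\ow_{k-1}\ow_{k+1}$.
\end{theorem}

To recover \eqref{e:ulc}, take $a=b=k$, send every $y_F$ to $1$, and use $(n-k+1)\mu^{k-1}\ge k\mu^k$. This last bound holds because the $\mu^k$ are the face numbers of a simplicial complex on at most $n$ vertices, the reduced broken circuit complex.

The case $a=b$ is sharp in every rank. Put
\[
\delta_k(H)=[y_H]\big(k\,\omega_k^2-(k+1)\,\omega_{k-1}\omega_{k+1}-\omega_{k-1}\omega_k\big).
\]
This number is trivially zero unless $k\le\rk H\le2k$.

\begin{theorem}\label{t:equality}
Let $\M$ be simple, let $k\ge1$, and let $H$ be a flat with $k\le\rk H\le2k$. Then $\delta_k(H)=0$ if and only if $H$ contains no circuit with at most $k+2$ elements.
\end{theorem}

Consider the defect $D_k(\M)=k\mu_k^2-(k+1)\mu_{k-1}\mu_{k+1}-\mu_{k-1}\mu_k$. For every flat $F$ we have $D_k(\M|F)=\sum_{H\subseteq F}\delta_k(H)$, and Theorem~\ref{t:main} says that all the summands are nonnegative. Hence $F\mapsto D_k(\M|F)$ is an increasing supermodular function on the lattice of flats. For example, the defect of the chromatic polynomial of a graph is at least that of any induced subgraph. By Theorem~\ref{t:equality}, the defect of a simple matroid is at least the number of flats of rank between $k$ and $2k$ that contain a circuit with at most $k+2$ elements.

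We also obtain a statement about any number of flats, in the language of Lorentzian polynomials \cite{BH}. Write $\omega(t)=\sum\omega_kt^k$ and $\ow(t)=\sum\ow_kt^k$.

\begin{theorem}\label{t:lorentzian}
For every flat $H$ and every $m\ge1$, all homogeneous components of the polynomials
\[
[y_H]\,\omega(t_1)\cdots\omega(t_m)\qquad\text{and}\qquad[y_H]\,\ow(t_1)\cdots\ow(t_m)
\]
are Lorentzian.
\end{theorem}

We outline the proof. Huh and Katz identified $\mu^k$ with an intersection number of two nef classes $\alpha$ and $\beta$ on the Bergman fan of $\M$. We replace $\M$ by a Higgs lift of the parallel connection of two copies of $\M$. The lift is chosen so that its hyperplanes not containing $0$ are pairs of flats with a prescribed join. Each copy has its own class $\beta_i$, and the mixed degrees of $\beta_1$ and $\beta_2$ are the coefficients that we need. We correct each $\beta_i$ by a sum of disjoint boundary divisors, apply the Hodge index theorem, and use the symmetry between the copies. Correcting by disjoint boundary divisors is the method by which \cite{DLM} obtains \eqref{e:ulc}. Two copies of a matroid are used to prove coefficientwise inequalities in \cite{ACDEHW,CCLW}, and log-concavity for sets that span a quotient was studied by Eur and Huh \cite{EH}.

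Theorem~\ref{t:main} has a predecessor in the conjectures of Dowling and Zhao, proved in \cite{ACDEHW,CCLW}. These refine the log-concavity of the numbers of independent sets by sorting pairs $(I,J)$ according to the multiset $I+J$. For flats the corresponding statement is false, and so is the statement with meets in place of joins (Example~\ref{ex:finer}). In the other direction, let $\M$ be the free coextension of a matroid $\mathbb{N}$ by the element $0$. The flats of $\M$ not containing $0$ are the independent sets of $\mathbb{N}$, and each has $w=1$. So if $I_H(a,b)$ is the number of pairs of independent sets of $\mathbb{N}$ of sizes $a$ and $b$ whose union has closure $H$, then
\[
k\,I_H(k,k)\ge(k+1)\,I_H(k-1,k+1)+I_H(k-1,k).
\]
Without its last term this follows from \cite{ACDEHW}. With that term it is a local form of the strongest inequality of Mason \cite{ALOV,BH}.

One point is left open. The ratio $(b+1)/a$ in Theorem~\ref{t:main} is optimal for all $a\le b$, as an independent flat of rank $a+b$ shows. Boolean matroids would, however, allow the coefficient $b-a+1$ on the last term. We prove this only for $a=b$.

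\section{Matroids}

Matroids are loopless unless we say otherwise. We write $G\lessdot F$ when the flat $F$ covers the flat $G$. For any $e\in F$, Weisner's theorem \cite[Section 3.9]{Stanley} gives
\begin{equation}\label{e:weisner}
w(F)=\sum_{G\lessdot F,\ e\notin G}w(G).
\end{equation}
Taking $e=0$, we find
\begin{equation}\label{e:infinity}
\ow_k=\sum_{\rk F=k+1,\ 0\in F}w(F)\,y_F.
\end{equation}
Since $\mu_k=\mu^k+\mu^{k-1}$, it follows by induction that $\mu^k$ is the sum of the coefficients of $\ow_k$, as stated above. In particular $\mu^r=w(E)$. We set $\mu^k=0$ for $k>r$.

\begin{lemma}\label{l:top}
If $\M$ has rank $a+1\ge2$, then $\mu^{a-1}\le a\mu^a$. If equality holds and $\M$ is simple, then $E$ is independent.
\end{lemma}

\begin{proof}
Let $B$ be a basis, and let $G$ run over the hyperplanes. Every $G$ omits an element of $B$, so by \eqref{e:weisner},
\[
\mu^{a-1}+\mu^a=\sum_Gw(G)\le\sum_{e\in B}\ \sum_{G\not\ni e}w(G)=(a+1)\mu^a.
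\]
Suppose that $\M$ is simple and has an element $f\notin B$. The fundamental circuit of $f$ contains two elements $e,e'$ of $B$. Then $(B\setminus\{e,e'\})\cup f$ spans a hyperplane that omits both, and the inequality is strict.
\end{proof}

Now let $\P$ be a matroid on a disjoint union $\{0\}\sqcup E_1\sqcup\dots\sqcup E_m$, where the parts may be empty. For a flat $\Phi$ we write $\Phi_i=\Phi\cap E_i$. A flat is called \emph{affine} if it does not contain $0$.

\begin{definition}
The partition is \emph{transverse} if $\rk\Phi=\sum_i\rk\Phi_i$ for every affine flat $\Phi$. The \emph{type} of such a flat is $(\rk\Phi_1,\dots,\rk\Phi_m)$. We write $N_\P(\ba)$ for the sum of $w(\Phi)$ over the affine flats of type $\ba$.
\end{definition}

For a transverse partition and an affine flat $\Phi$, the restriction $\P|\Phi$ is the direct sum of the $\P|\Phi_i$. Hence each $\Phi_i$ is a flat and $w(\Phi)=\prod_iw(\Phi_i)$. Transversality clearly passes to the restriction to any flat containing $0$.

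\begin{lemma}\label{l:recursion}
Suppose that the partition is transverse, and fix $i$. For every flat $F\subseteq E_i$, the induced partition of $\P/F$ is transverse. If $\ba'$ denotes $\ba$ with its $i$-th entry replaced by $0$, then
\[
N_\P(\ba)=\sum_Fw(F)\,N_{\P/F}(\ba'),
\]
where the sum is over the flats $F\subseteq E_i$ of rank $a_i$.
\end{lemma}

\begin{proof}
The affine flats of $\P/F$ are the sets $\Phi\setminus F$, where $\Phi\supseteq F$ is an affine flat of $\P$. The restriction of $\P/F$ to $\Phi\setminus F$ is the direct sum of $(\P|\Phi_i)/F$ and the $\P|\Phi_j$ with $j\ne i$. This proves transversality. To obtain the formula, group the affine flats of type $\ba$ according to $F=\Phi_i$.
\end{proof}

\section{Intersection theory on Bergman fans}

Let $\P$ be a matroid of rank $d+1$. The Chow ring $A(\P)$ of its Bergman fan is the graded real algebra with a generator $x_\Phi$ of degree $1$ for each nonempty proper flat $\Phi$. The relations say that $x_\Phi x_\Psi=0$ for incomparable flats, and that the class
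\[
\alpha=\sum_{\Phi\ni e}x_\Phi
\]
does not depend on the element $e$. Equivalently, $\beta=\sum_{\Phi\not\ni e}x_\Phi$ does not depend on $e$. The ring vanishes above degree $d$, and there is a linear map $\deg$ that is zero outside degree $d$ and has the value $1$ on the monomial of each complete flag. A class is \emph{nef} if it equals $\sum c(\Phi)x_\Phi$ for a submodular set function $c$ that vanishes on the empty set and on the ground set.

We use three known facts.

\begin{enumerate}
\item[(A)] For $0\le k\le d$ we have $\deg(\alpha^{d-k}\beta^k)=\mu^k(\P)$. See \cite{HK} and \cite[Proposition 9.5]{AHK}.

\item[(B)] For each nonempty proper flat $F$ there is a graded ring homomorphism
\[
\varphi_F:A(\P)\to A(\P|F)\otimes A(\P/F)
\]
such that $\deg(x_F\xi)=(\deg\otimes\deg)\varphi_F(\xi)$ for all $\xi$. It sends $x_\Phi$ to $x_\Phi\otimes1$ if $\Phi\subsetneq F$, to $1\otimes x_{\Phi\setminus F}$ if $\Phi\supsetneq F$, and to $0$ if $\Phi$ and $F$ are incomparable. Moreover,
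\[
\varphi_F(x_F)=-\alpha\otimes1-1\otimes\beta,\qquad\varphi_F(\alpha)=1\otimes\alpha.
\]
See \cite[Section 2]{BHMPW}.

\item[(C)] If $d\ge2$ and $\ell_1,\dots,\ell_{d-2}$ are nef, then the bilinear form $\deg(\xi\eta\,\ell_1\cdots\ell_{d-2})$ on $A^1(\P)$ has at most one positive eigenvalue. This is the Hodge index theorem of \cite{AHK} in its mixed form. See \cite{BL} for strictly submodular functions; the general case follows by taking limits.
\end{enumerate}

For a nonempty subset $S$ of the ground set and an element $e\in S$, define
\[
\beta_S=\sum_{\Phi\cap S\ne\emptyset,\ e\notin\Phi}x_\Phi=\sum_{\Phi\cap S\ne\emptyset}x_\Phi-\alpha.
\]
The second expression shows that $\beta_S$ does not depend on $e$. The class is nef because the function $T\mapsto\mathbf{1}[T\cap S\ne\emptyset]-\mathbf{1}[e\in T]$ is submodular.

\begin{lemma}\label{l:beta}
We have $\beta_S^{\rk S}=0$. For every nonempty proper flat $F$,
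\[
\varphi_F(\beta_S)=\begin{cases}\beta_{S\cap F}\otimes1&\text{if }S\cap F\ne\emptyset,\\
1\otimes\beta_S&\text{if }S\cap F=\emptyset.\end{cases}
\]
\end{lemma}

\begin{proof}
Send a generator $x_G$ of $A(\P|S)$ to $\sum_{\Phi\cap S=G}x_\Phi$. Products of incomparable generators go to zero, and $\sum_{G\not\ni e}x_G$ goes to $\beta_S$ for every $e\in S$. We therefore have a ring homomorphism $A(\P|S)\to A(\P)$ that takes $\beta$ to $\beta_S$. Its source vanishes in degree $\rk S$, which proves the first claim.

If $S$ meets $F$, choose $e\in S\cap F$. The flats that occur in $\beta_S$ and are comparable to $F$ then lie strictly below $F$. If $S$ does not meet $F$, they lie strictly above $F$. In both cases the formula follows from (B).
\end{proof}

\section{Transverse copies of a matroid}\label{s:copies}

In this section $\M$ is simple of rank $r+1$, and $m\ge1$ and $d$ are integers with $r\le d\le mr$. Let $E_1,\dots,E_m$ be disjoint copies of $E\setminus0$, and let
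\[
\pi:\{0\}\sqcup E_1\sqcup\dots\sqcup E_m\to E
\]
be the natural map. We define three matroids on the source of $\pi$. See \cite{Brylawski} for the constructions used.

The first is the parallel connection $\Q$ of $m$ copies of $\M$ along $0$. Its flats are the tuples $(F_1,\dots,F_m)$ of flats of $\M$, one in each copy, such that either none or all of the $F_i$ contain $0$. In the first case the restriction of $\Q$ to the flat is $\bigoplus_i\M|F_i$. In the second case it is the parallel connection of the $\M|F_i$, of rank $1+\sum_i(\rk F_i-1)$.

The second is the matroid $\K$ with rank function
\[
\rk_\K(S)=\rk_\M(\pi(S)\cup0)-1.
\]
It has rank $r$, and $0$ is a loop of $\K$. Its flats are the tuples $(H,\dots,H)$ with $0\in H$. These are flats of $\Q$, so $\K$ is a quotient of $\Q$, and the function $\rk_\Q-\rk_\K$ is weakly increasing.

The third is the Higgs lift $\P=\P(\M,m,d)$ of $\K$ toward $\Q$, whose rank function is
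\[
\rk_\P(S)=\min\{\rk_\Q(S),\ \rk_\K(S)+d-r+1\}.
\]
It has rank $d+1$. Call a flat $\Phi$ of $\Q$ \emph{small} if $\rk_\Q(\Phi)\le\rk_\K(\Phi)+d-r$.

\begin{lemma}\label{l:small}
Every small flat $\Phi$ is a flat of $\P$, and $\P|\Phi=\Q|\Phi$. Every affine flat of $\P$ is a small flat of $\Q$.
\end{lemma}

\begin{proof}
Let $\Phi$ be small. Since $\rk_\Q-\rk_\K$ is weakly increasing, $\rk_\P=\rk_\Q$ on the subsets of $\Phi$. For $e\notin\Phi$, both terms in the definition of $\rk_\P(\Phi\cup e)$ exceed $\rk_\Q(\Phi)$. So $\Phi$ is a flat of $\P$.

Now let $\Phi$ be an affine flat of $\P$. Because $0$ is a loop of $\K$,
\[
\rk_\P(\Phi)<\rk_\P(\Phi\cup0)\le\rk_\K(\Phi)+d-r+1.
\]
Hence $\rk_\P(\Phi)=\rk_\Q(\Phi)\le\rk_\K(\Phi)+d-r$. For $e\notin\Phi$ we have $\rk_\Q(\Phi\cup e)\ge\rk_\P(\Phi\cup e)>\rk_\Q(\Phi)$, so $\Phi$ is a flat of $\Q$.
\end{proof}

\begin{proposition}\label{p:copies}
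The matroid $\P(\M,m,d)$ is loopless, and its partition is transverse. If $|\ba|=a_1+\dots+a_m=d$, then
\[
N_\P(\ba)=[y_E]\,\ow_{a_1}\cdots\ow_{a_m}.
\]
\end{proposition}

\begin{proof}
The empty flat is small, so $\P$ is loopless. By Lemma~\ref{l:small}, the affine flats of $\P$ are the small tuples $(F_1,\dots,F_m)$ of affine flats of $\M$, and the restriction of $\P$ to such a tuple is $\bigoplus_i\M|F_i$. This proves transversality. A tuple of total rank $d$ is small exactly when its rank in $\K$ is $r$, that is, when $F_1\vee\dots\vee F_m\vee0=E$.
\end{proof}

\section{Intersection theory computations}

Let $\P$ be a matroid of rank $d+1$ with a transverse partition. We introduce the nef classes
\[
\beta_i=\beta_{E_i\cup0}=\sum_{0\notin\Phi,\ \Phi_i\ne\emptyset}x_\Phi,
\]
and write $\bb^{\ba}=\beta_1^{a_1}\cdots\beta_m^{a_m}$. By Lemma~\ref{l:beta},
\begin{equation}\label{e:restrict}
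\varphi_\Phi(\beta_i)=\begin{cases}
\beta_i\otimes1&\text{if }0\in\Phi,\\
\beta_{\Phi_i}\otimes1&\text{if $0\notin\Phi$ and }\Phi_i\ne\emptyset,\\
1\otimes\beta_i&\text{if $0\notin\Phi$ and }\Phi_i=\emptyset.
\end{cases}
\end{equation}
On the right, $\beta_i$ refers to the induced partition of $\P|\Phi$ or of $\P/\Phi$.

\begin{proposition}\label{p:degree}
If $|\ba|\le d$, then $\deg(\alpha^{d-|\ba|}\bb^{\ba})=N_\P(\ba)$.
\end{proposition}

\begin{proof}
We use induction on $|\ba|$. For $\ba=0$, both sides are $1$. Otherwise choose $i$ with $a_i\ge1$, and expand one factor $\beta_i$ as a sum of classes $x_\Phi$. Fix one such $\Phi$ and put $J=\{j:\Phi_j\ne\emptyset\}$, so that $i\in J$. By (B) and \eqref{e:restrict}, the contribution of $\Phi$ is the product of
\[
\deg_{\P|\Phi}\Big(\beta_{\Phi_i}^{a_i-1}\prod_{j\in J\setminus i}\beta_{\Phi_j}^{a_j}\Big)
\qquad\text{and}\qquad
\deg_{\P/\Phi}\Big(\alpha^{d-|\ba|}\prod_{j\notin J}\beta_j^{a_j}\Big).
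\]
Suppose that the first factor is nonzero. The exponents in it must add up to $\rk\Phi-1$. By Lemma~\ref{l:beta}, the exponent of $\beta_{\Phi_j}$ is at most $\rk\Phi_j-1$, so by transversality they add up to at most $\rk\Phi-|J|$. Therefore $J=\{i\}$ and $\rk\Phi=a_i$.

For such a flat the first factor is $w(\Phi)$ by (A), and the second is $N_{\P/\Phi}(\ba')$ by induction. Lemma~\ref{l:recursion} completes the proof.
\end{proof}

For the rest of this section, assume $d\ge2$ and fix a vector $\bc$ of nonnegative integers with $|\bc|=d-2$. Put $a_i=c_i+1$, let $\epsilon_i$ be the $i$-th unit vector, and define
\[
\<\xi,\eta\>=\deg(\xi\eta\,\bb^{\bc}),\qquad\xi,\eta\in A^1(\P).
\]
This form has at most one positive eigenvalue by (C). By Proposition~\ref{p:degree}, we have $\<\beta_i,\beta_j\>=N_\P(\bc+\epsilon_i+\epsilon_j)$.

\begin{definition}
A nonempty proper flat $\Phi$ is \emph{$i$-exceptional} if $\<x_\Phi,\beta_j\>=0$ for all $j\ne i$ and
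\begin{equation}\label{e:exceptional}
\<x_\Phi,x_\Phi\>\ge-a_i\<x_\Phi,\beta_i\>.
\end{equation}
\end{definition}

\begin{lemma}\label{l:correct}
For each $i$, let $\cY_i$ be a family of $i$-exceptional flats. Suppose that these families are disjoint and that their union is an antichain. Then the classes $u_i=a_i\beta_i+\sum_{\Phi\in\cY_i}x_\Phi$ satisfy
\begin{align*}
\<u_i,u_j\>&=a_ia_j\,N_\P(\bc+\epsilon_i+\epsilon_j)\qquad(i\ne j),\\
\<u_i,u_i\>&\ge a_i^2\,N_\P(\bc+2\epsilon_i)+a_i\sum_{\Phi\in\cY_i}\<x_\Phi,\beta_i\>.
\end{align*}
Equality in the second line forces equality in \eqref{e:exceptional} for every $\Phi\in\cY_i$.
\end{lemma}

\begin{proof}
Expand the products, using $x_\Phi x_\Psi=0$ for distinct members of the antichain. A flat $\Phi\in\cY_i$ contributes $2a_i\<x_\Phi,\beta_i\>+\<x_\Phi,x_\Phi\>$ to $\<u_i,u_i\>$, and nothing to $\<u_i,u_j\>$.
\end{proof}

We have two sources of exceptional flats.

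\begin{lemma}\label{l:affine}
Every flat $F\subseteq E_i$ of rank $a_i+1$ is $i$-exceptional. The numbers $\<x_F,\beta_i\>$ for these flats add up to $N_\P(\bc+2\epsilon_i)$.
\end{lemma}

\begin{proof}
Let $\bc'$ be $\bc$ with its $i$-th entry replaced by $0$. By \eqref{e:restrict},
\[
\varphi_F(\bb^{\bc})=\beta^{a_i-1}\otimes\bb^{\bc'}.
\]
The second factor has degree $d-a_i-1$, which is the top degree of $A(\P/F)$. It is therefore killed by every class of degree $1$, and $\<x_F,\beta_j\>=0$ for $j\ne i$. From (A), (B) and Proposition~\ref{p:degree} we obtain
\begin{equation}\label{e:affine}
\<x_F,\beta_i\>=w(F)\,N_{\P/F}(\bc'),\qquad
\<x_F,x_F\>=-\mu^{a_i-1}(\P|F)\,N_{\P/F}(\bc').
\end{equation}
Now Lemma~\ref{l:top} gives \eqref{e:exceptional}, and Lemma~\ref{l:recursion} gives the sum.
\end{proof}

\begin{lemma}\label{l:infinite}
Let $\P=\P(\M,2,a+b)$ and $\bc=(a-1,b-1)$. Let $F$ and $G$ be flats of $\M$ such that
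\[
0\in F\cap G,\qquad\rk F=a+1,\qquad\rk G=b,\qquad F\vee G=E.
\]
Then $\Phi=(F,G)$ is a $1$-exceptional hyperplane of $\P$. The numbers $\<x_\Phi,\beta_1\>$ for these hyperplanes add up to $[y_E]\,\ow_a\ow_{b-1}$.
\end{lemma}

\begin{proof}
The flat $\Phi$ has rank $d=a+b$ in $\Q$ and rank $r$ in $\K$, so it is small. By Lemma~\ref{l:small}, it is a hyperplane of $\P$, and $\P|\Phi$ is the parallel connection of $\M|F$ and $\M|G$. Hence
\[
N_{\P|\Phi}(i,j)=\mu^i(\M|F)\,\mu^j(\M|G).
\]
The ring $A(\P/\Phi)$ is concentrated in degree $0$. So (B), \eqref{e:restrict} and Proposition~\ref{p:degree} give
\begin{equation}\label{e:infinite}
\begin{aligned}
\<x_\Phi,\beta_1\>&=N_{\P|\Phi}(a,b-1)=w(F)\,w(G),\\
\<x_\Phi,\beta_2\>&=N_{\P|\Phi}(a-1,b)=0,\\
\<x_\Phi,x_\Phi\>&=-N_{\P|\Phi}(a-1,b-1)=-\mu^{a-1}(\M|F)\,w(G).
\end{aligned}
\end{equation}
Now Lemma~\ref{l:top} gives \eqref{e:exceptional}, and \eqref{e:infinity} gives the sum.
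\end{proof}

\section{Log-concavity}

We begin with three reductions. First, simplifying $\M$ does not change its lattice of flats, so we may assume that $\M$ is simple. Second, if we add a coloop to $\M$ and make it the distinguished element, then the elements $\ow_k$ of the new matroid are copies of the elements $\omega_k$ of $\M$. So it is enough to treat the $\ow_k$. Third, the coefficient of $y_H$ in a product of the $\ow_k$ is zero if $0\notin H$, and otherwise it can be computed in $\M|H$. So it is enough to treat the coefficient of $y_E$.

Recall from \cite[Theorem 2.25]{BH} that a homogeneous polynomial $f$ of degree $d\ge2$ with nonnegative coefficients is Lorentzian if and only if its support is M-convex and the Hessian of $\partial^{\bc}f$ has at most one positive eigenvalue whenever $|\bc|=d-2$. The zero polynomial is Lorentzian, as is every form of degree at most $1$ with nonnegative coefficients.

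\begin{theorem}\label{t:transverse}
If $\P$ has rank $d+1$ and a transverse partition, then the polynomial $f=\sum_{|\ba|=d}N_\P(\ba)\,t_1^{a_1}\cdots t_m^{a_m}$ is Lorentzian.
\end{theorem}

\begin{proof}
We may assume $d\ge2$. The bases of $\P/0$ are the bases of the affine hyperplanes of $\P$. By transversality, the closure of such a basis $B$ has type $(|B\cap E_i|)_i$. So $f$ has the same support as the polynomial obtained from the basis generating polynomial of $\P/0$ by identifying the variables in each part. This support is M-convex \cite[Theorems 2.10 and 3.10]{BH}.

Fix $\bc$ with $|\bc|=d-2$ and put $a_i=c_i+1$. After division by $\prod c_i!$, the Hessian of $\partial^{\bc}f$ has off-diagonal entries $a_ia_jN_\P(\bc+\epsilon_i+\epsilon_j)$ and diagonal entries $a_i(a_i+1)N_\P(\bc+2\epsilon_i)$. Apply Lemma~\ref{l:correct}, taking for $\cY_i$ the flats of Lemma~\ref{l:affine}. It shows that this matrix is the Gram matrix of the $u_i$ minus a nonnegative diagonal matrix. The Gram matrix has at most one positive eigenvalue by (C), and hence so does the Hessian.
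\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lorentzian}]
The component of degree $d$ in $[y_E]\,\ow(t_1)\cdots\ow(t_m)$ is zero unless $r\le d\le mr$. In that range, apply Proposition~\ref{p:copies} and Theorem~\ref{t:transverse} to $\P(\M,m,d)$.
\end{proof}

We turn to Theorem~\ref{t:main}. Set
\[
C(a,b)=[y_E]\,\ow_a\ow_b,\qquad L(a,b)=(b+1)\,C(a-1,b+1)+C(a-1,b).
\]
The function $C$ is symmetric, and
\begin{equation}\label{e:support}
C(a,b)>0\quad\text{if and only if}\quad\max(a,b)\le r\le a+b.
\end{equation}
The condition is clearly necessary. When it holds, cover a basis of $\M/0$ by two subsets of sizes $a$ and $b$, and take their closures in $\M$.

\begin{proposition}\label{p:quadratic}
If $a,b\ge1$ and $r\le a+b\le2r$, then
\[
L(a,b)\,L(b,a)\le ab\,C(a,b)^2.
\]
\end{proposition}

\begin{proof}
Let $\P=\P(\M,2,a+b)$ and $\bc=(a-1,b-1)$. Let $\cY_1$ consist of the $1$-exceptional flats of Lemmas~\ref{l:affine} and~\ref{l:infinite}. Define $\cY_2$ in the same way, with the two copies exchanged and with $a$ and $b$ exchanged.

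Each member of $\cY_1$ is a pair $(F,G)$ of flats of $\M$ with $\rk F=a+1$ and $\rk G\le b$. Each member of $\cY_2$ is a pair with $\rk F\le a$ and $\rk G=b+1$. So a member of $\cY_1$ is never comparable to a member of $\cY_2$. If two members of $\cY_1$ are comparable, they have the same first entry. Then both contain $0$ or neither does, so they have the same rank in $\P$ and are equal. The same holds for $\cY_2$.

Thus Lemma~\ref{l:correct} applies. Together with Proposition~\ref{p:copies} and the sums in Lemmas~\ref{l:affine} and~\ref{l:infinite}, it gives
\begin{equation}\label{e:gram}
\begin{aligned}
\<u_1,u_2\>&=ab\,C(a,b),\\
\<u_1,u_1\>&\ge a^2C(a+1,b-1)+a\big(C(a+1,b-1)+C(a,b-1)\big)=a\,L(b,a),\\
\<u_2,u_2\>&\ge b\,L(a,b).
\end{aligned}
\end{equation}
The diagonal entries of the Gram matrix of $u_1,u_2$ are nonnegative, and the matrix is not positive definite by (C). Therefore
\begin{equation}\label{e:hodge}
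\<u_1,u_1\>\<u_2,u_2\>\le\<u_1,u_2\>^2,
\end{equation}
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We must show that $L(a,b)\le a\,C(a,b)$ for $1\le a\le b$, and we use induction on $b-a$. We may assume $L(a,b)>0$. By \eqref{e:support} this forces $b\le r\le a+b$. Hence $C(a,b)>0$ and Proposition~\ref{p:quadratic} applies.

If $a=b$, take square roots in that proposition. If $a<b$, we claim that
\[
L(b,a)\ge(a+1)\,C(a+1,b-1)\ge b\,C(a,b).
\]
The first inequality is immediate from the definition of $L$. The second is an equality when $b=a+1$, by symmetry. When $b\ge a+2$, it follows from the induction hypothesis for the pair $(a+1,b-1)$. Proposition~\ref{p:quadratic} now gives
\[
L(a,b)\le\frac{ab\,C(a,b)^2}{L(b,a)}\le a\,C(a,b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equality}]
Suppose first that $H$ contains no circuit with at most $k+2$ elements. For $j\le k+1$, the flats of rank $j$ in $\M|H$ are then the $j$-element subsets of $H$, and each has $w=1$. So the element $\omega_j$ of $\M|H$ is the $j$-th elementary symmetric function $\sigma_j$ of the idempotents $y_e$, $e\in H$. Commuting idempotents satisfy
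\[
k\,\sigma_k^2=(k+1)\,\sigma_{k-1}\sigma_{k+1}+\sigma_{k-1}\sigma_k.
\]
Indeed, it is enough to check this when $s$ of them are $1$ and the rest are $0$, and then $\sigma_j=\binom sj$. Hence $\delta_k(H)=0$.

Conversely, suppose that $\delta_k(H)=0$. Let $\M'$ be $\M|H$ together with a coloop, taken as the distinguished element $0$. Run the proof of Proposition~\ref{p:quadratic} for $\M'$, with $r=\rk H$ and $a=b=k$. Our assumption says that $L(k,k)=k\,C(k,k)$, and this number is positive by \eqref{e:support}. By \eqref{e:hodge}, the inequalities in \eqref{e:gram} are equalities. So equality holds in \eqref{e:exceptional} for every member of $\cY_1$.

If $\rk H=k$, then $\cY_1$ contains $(H\cup0,G)$ for any flat $G\ni0$ of rank $k$. By \eqref{e:infinite} and Lemma~\ref{l:top}, the set $H$ is independent.

If $\rk H>k$, let $F\subseteq H$ be any flat of rank $k+1$. Since $\rk H\le2k$, there is a flat $G\subseteq H$ of rank $k-1$ with $F\vee G=H$. The pair $(F,G)$ is an affine flat of $\P$ of type $(k+1,k-1)$. Hence $(F,\emptyset)$ belongs to $\cY_1$, and the factor $N_{\P/F}(\bc')$ in \eqref{e:affine} is positive. By Lemma~\ref{l:top}, the flat $F$ is independent. A circuit in $H$ with at most $k+2$ elements would lie in such a flat, so there is none.
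\end{proof}

We close by showing that the join cannot be replaced by the union or by the meet, even for ordinary log-concavity.

\begin{example}\label{ex:finer}
In the uniform matroid of rank $2$ on three elements, the ground set is the union of a pair of flats of ranks $(0,2)$, but of no pair of ranks $(1,1)$.

In the uniform matroid of rank $4$ on eight elements, fix a flat $T$ of rank $2$. The ordered pairs of flats of ranks $(3,3)$ with meet $T$ have total weight $6\cdot5=30$. The pair $(T,E)$, of ranks $(2,4)$, has weight $w(E)=\binom73=35$. All these pairs have join $E$. So the inequality also fails if both the meet and the join are prescribed.
\end{example}

\end{document}
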